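# Off-Diagonal Long-Range Order in Arbitrary Magnetic Fields: Meissner Effect and Flux Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-diagonal long-range order is known to be incompatible with a uniform magnetic field and with an unquantized flux. For half-filled lattice electrons with short-range pair hopping, we prove a quantitative statement valid in every magnetic field: the free energy exceeds its zero-field value by at least the Ginzburg–Landau kinetic energy of the condensate, up to a lower-order term. It follows that an applied field below a size-independent threshold is expelled, and that an unquantized flux costs a free energy growing with the sample. At strong coupling and low temperature we prove both effects without assuming long-range order.

## Introduction

Following Penrose and Onsager, Yang$^1$ characterized a superconductor by off-diagonal long-range order (ODLRO) in the reduced density matrix $\rho_2$. Sewell$^2$ deduced from ODLRO that a uniform field must vanish, and Nieh, Su and Zhao$^3$ deduced flux quantization as well. Their argument, which compensates a translation by a gauge transformation, has been extended to slowly varying and to periodic fields.$^4$

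This argument assumes both the order and a special form of the field. It shows that the two cannot coexist, but not which of them gives way, and it yields no critical field or penetration depth. Sewell$^5$ went further by also assuming thermodynamic stability. For definite Hamiltonians, field expulsion has been proved with mean-field pairing,$^6$ and the ground-state stiffness has been computed in frustration-free flat-band models.$^7$ For short-range models at zero field there are proofs of ODLRO by Koma$^8$ and by Mishra and Senthilkumar.$^9$

In this note we bound the free-energy cost of an arbitrary field, for a family of Hamiltonians containing Koma's pair-hopping model. The Meissner effect, Eq. (23), and flux quantization, Eq. (24), both follow from this bound. We first derive it from ODLRO, at any temperature, and then remove that hypothesis at strong coupling and low temperature. To our knowledge this is the first proof of the two effects for interacting electrons with short-range forces at positive temperature. The price is generality: the translation argument allows any interaction, whereas ours needs the reflection structure of (1) below.

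## System in Arbitrary Magnetic Field

The electrons occupy a periodic cubic lattice of $V=L^3$ sites, with $L\ge6$ and $L/2$ odd. Put

$$b_x=c_{x\downarrow}c_{x\uparrow},\qquad q_x=n_{x\uparrow}+n_{x\downarrow}-1,\qquad P_x=q_x^2=\{b_x,b_x^\dagger\}.$$

Thus $P_x$ projects onto an empty or doubly occupied site. The vector potential enters through arbitrary real phases $A_{xy}=-A_{yx}$ on the bonds:

$$H(A)=-\sum_{\langle xy\rangle}\Big[t\,\tau_{xy}e^{iA_{xy}}\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}+Je^{2iA_{xy}}b_x^\dagger b_y+{\rm h.c.}\Big]+W\sum_{\langle xy\rangle}q_xq_y-U\sum_xP_x .\tag{1}$$

Here $J>0$, $t\ge 0$, $W\ge0$, and $U$ is real. The signs $\tau_{x,x+e_j}=(-1)^{x_1+\dots+x_{j-1}}$ are fixed and have product $-1$ around each plaquette. For $U=0$ and $A=0$, (1) is gauge equivalent to Koma's model.

Let $F(A)=-T\ln{\rm Tr}\,e^{-H(A)/T}$, with the trace over the whole Fock space, and let $\Delta F=F(A)-F(0)$. Brackets $\langle\cdot\rangle$ refer to the Gibbs state $\varrho$ of $H(A)$. Norms and scalar products of lattice functions are those of $\ell^2$, and $\nabla^2$ is the lattice Laplacian. The covariant difference of a pair wave function is

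$$(D\psi)_{xy}=e^{2iA_{xy}}\psi_y-\psi_x,\qquad \|D\psi\|^2\le12\|\psi\|^2 .\tag{2}$$

We call a weight $w_x\ge0$ *admissible* for $A$ if

$$\|D\psi\|^2\ge\sum_xw_x|\psi_x|^2\quad\text{for all }\psi .\tag{3}$$

Our basic result is that every admissible weight satisfies

$$\Delta F\ \ge\ \kappa\sum_xw_x-E_0 ,\tag{4}$$

with constants $\kappa>0$ and $E_0$ independent of $L$ and $A$. We prove it in two cases.

**(I)** The couplings and $T$ are arbitrary, and $\varrho$ has ODLRO with condensate density at least $n_0$ at each site, in the sense defined after (16).

**(II)** Nothing is assumed about $\varrho$ or $A$, the side $L$ exceeds an absolute constant, and

$$U\ge J,\qquad 4t+5W+T\le J/60 .\tag{5}$$

In case (II) one may take $\kappa=J/20000$ and $E_0=J/2$.

## Two Reflected Systems

Attach a complex number $h_{xy}$ to each bond, taken with a fixed orientation, and define

$$H(A,h)=H(A)+J\sum_{\langle xy\rangle}\big[\,|h_{xy}|^2-\bar h_{xy}(Db)_{xy}-h_{xy}(Db)^\dagger_{xy}\big].\tag{6}$$

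The terms proportional to $J$ on a bond add up to $\frac J2(\{Q^\dagger,Q\}-P_x-P_y)$, where $Q=(Db)_{xy}-h_{xy}$. Reversing the bond amounts to replacing $(A,h)$ by $(-A,-e^{-2iA}h)$. Call a bond *trivial* if $e^{iA}=1$ and $h=0$ on it. We show that$^{10}$

$$Z(A,h)\equiv{\rm Tr}\,e^{-H(A,h)/T}\le Z(0,0).\tag{7}$$

Let $x\to\bar x$ be the reflection $x_j\to2k+1-x_j$, and call $k-L/2<x_j\le k$ the left half. Factorize the Fock space so that $c_x=a_x\otimes1$ and $c_{\bar x}=\Pi\otimes a_{\bar x}$ for $x$ on the left, where $\Pi$ is the fermion parity of the left half. Define

$$\theta(\Pi a_{x\sigma})=\nu_x\,a^\dagger_{\bar x\sigma},\qquad \nu_x=(-1)^{x_1+\dots+x_j+k}.$$

Both sets of operators obey the canonical anticommutation relations. Hence $\theta$ extends to an antilinear map from left to right operators which preserves products and adjoints, and ${\rm Tr}\,\theta(Y)=\overline{{\rm Tr}\,Y}$.

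The signs satisfy $\tau_{\bar x\bar y}=-\nu_x\nu_y\tau_{xy}$ on bonds of the left half. Because $L/2$ is odd, they also satisfy $\tau_{x\bar x}=\nu_x$ on all bonds joining the halves. Therefore

$$\theta(b_x)=b^\dagger_{\bar x},\qquad\theta(q_x)=-q_{\bar x},\qquad\theta(\tau_{xy}a_x^\dagger a_y)=\tau_{\bar x\bar y}a^\dagger_{\bar y}a_{\bar x}.$$

So $\theta$ carries the Hamiltonian of the left half into that of the right half with mirrored $A$ and $h$.

Orient each joining bond from $\bar x$ to $x$. Then $Q=\tilde b-b_{\bar x}$, where $\tilde b=e^{2iA}b_x-h$ acts on the left. The terms of $-H(A,h)$ that couple the halves across this bond are

$$\Big[t\sum_\sigma e^{iA}\Pi a_{x\sigma}\otimes\theta(\Pi a_{x\sigma})+J\,\tilde b\otimes\theta(b_x)+{\rm h.c.}\Big]+Wq_x\otimes\theta(q_x).$$

Since $t,J,W\ge0$, we can split each coefficient into two square roots and write

$$-H(A,h)/T=O\otimes1+1\otimes\theta(O')+\sum_iY_i\otimes\theta(Y_i').\tag{8}$$

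The terms $\{\tilde b^\dagger,\tilde b\}$ are included in $O$, and the terms $\{b_{\bar x}^\dagger,b_{\bar x}\}$ in $\theta(O')$.

By the Trotter formula, $Z(A,h)$ is a limit of sums of terms ${\rm Tr}\,{\cal Y}\ \overline{{\rm Tr}\,{\cal Y}'}$. Here ${\cal Y}$ is a product of the $Y_i$ and exponentials of $O$, and ${\cal Y}'$ is the same product with primes. The Schwarz inequality gives $Z(A,h)^2\le Z_1Z_2$, where $Z_1$ is obtained from (8) by deleting all primes and $Z_2$ by priming all operators.

In $Z_1$ the phase $e^{iA}$ of a joining bond cancels against its conjugate, and $Q$ becomes

$$\tilde b-\theta(\tilde b^\dagger)=e^{2iA}(b_x-b_{\bar x}).$$

Thus $Z_1$ is the partition function with the left data mirrored to the right and *all joining bonds trivial*. The same holds for $Z_2$ with the right data.

The function $Z(A,h)$ attains its maximum, being continuous, periodic in $A$, and vanishing as $\|h\|\to\infty$. Choose a maximizer with the fewest nontrivial bonds. If it has one, reflect through that bond. Both reflected systems are again maximizers, and at least one has fewer nontrivial bonds. This contradiction proves (7).

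Now take any density matrix $\omega$, with entropy $S(\omega)$ and pair amplitude $m_x={\rm Tr}\,\omega b_x$. By (7) and the Gibbs variational principle, ${\rm Tr}\,\omega H(A,h)-TS(\omega)\ge F(0)$. The choice $h=Dm$ gives

$${\rm Tr}\,\omega H(A)-TS(\omega)-F(0)\ \ge\ J\|Dm\|^2 .\tag{9}$$

## Reduced Density Matrix for Two Particles

The on-site pair block of $\rho_2$ is the positive matrix

$$\gamma(x,y)=\langle b_y^\dagger b_x\rangle .\tag{10}$$

Charge conservation makes $m=0$ in the Gibbs state, so (9) applied to $\varrho$ gives only $\Delta F\ge0$. To bring in $\gamma$, we apply (9) to the states left by a weak measurement of the pair phases.$^{11}$

Fix strengths $0\le\epsilon_x\le1$. For phases $|\zeta_x|=1$ put $X_x=\bar\zeta_xb_x+\zeta_xb_x^\dagger$. These operators commute, and $X_x^2=P_x$. Define

$$M=\prod_xM_x,\qquad M_x=(1+\epsilon_xX_x)^{1/2}=1-P_x+\alpha_xP_x+\frac{\epsilon_x}{2\alpha_x}X_x,\tag{11}$$

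where $\alpha_x^2=\frac12\big(1+\sqrt{1-\epsilon_x^2}\big)$. Note that $1-\alpha_x^2=\epsilon_x^2/4\alpha_x^2\le\epsilon_x^2/2$.

With $d\zeta$ the normalized uniform measure, $\int M^2d\zeta=1$. The outcome $\zeta$ has probability density $p_\zeta=\langle M^2\rangle$. It leaves the state $\varrho_\zeta=M\varrho M/p_\zeta$, whose pair amplitude we call $m_\zeta$. We write $\mathbb E$ for $\int d\zeta\,p_\zeta$.

We first bound the energy added by the measurement. By (11), the map $Y\to\int M_xYM_x\,d\zeta_x$ acts as

$$b_x\to\alpha_x^2b_x,\qquad c_{x\sigma}\to\alpha_xc_{x\sigma},\qquad q_x\to(2\alpha_x^2-1)q_x,\qquad P_x\to P_x .\tag{12}$$

The pair-hopping, single-electron and $W$ terms containing $x$ have norms at most$^{12}$ $\sqrt{12}\,J$, $\sqrt{24}\,t$ and $6W$. So this map changes $H(A)$ by at most $(1-\alpha_x^2)\Gamma_0$ in norm, where

$$\Gamma_0=\sqrt{12}\,J+\sqrt{24}\,t+12W.$$

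The maps at different sites are contractions. Hence the mean energy rises by at most $\Gamma_0\sum_x(1-\alpha_x^2)$.

Next we bound the entropy removed. The state $\varrho_\zeta$ has the spectrum of $\varrho^{1/2}M^2\varrho^{1/2}/p_\zeta$, and the latter states average to $\varrho$. With $S(a\|b)={\rm Tr}\,a(\ln a-\ln b)$, it follows that

$$S(\varrho)-\mathbb E\,S(\varrho_\zeta)=\int d\zeta\,\big[S(\varrho^{1/2}M^2\varrho^{1/2}\|\varrho)-p_\zeta\ln p_\zeta\big].$$

Relative entropy is jointly convex and homogeneous, and therefore subadditive. Splitting both of its arguments by the spectral projections of $M^2$ bounds the first term by $\langle M^2\ln M^2\rangle$. Also $\int p_\zeta\ln p_\zeta\,d\zeta\ge0$ by Jensen's inequality. Using $\ln(1+y)\le y$, we get

$$S(\varrho)-\mathbb E\,S(\varrho_\zeta)\le\sum_x\int d\zeta_x\,\langle(1+\epsilon_xX_x)\ln(1+\epsilon_xX_x)\rangle\le\sum_x\epsilon_x^2 .\tag{13}$$

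Averaging (9) over the states $\varrho_\zeta$ now yields

$$\Delta F+\sum_x\big[(1-\alpha_x^2)\Gamma_0+T\epsilon_x^2\big]\ \ge\ J\,\mathbb E\|Dm_\zeta\|^2 .\tag{14}$$

Finally, integration over the phases in (11) gives, for $x\ne y$,

$$\mathbb E\,\zeta_x\bar\zeta_y=\epsilon_x\epsilon_y\gamma(x,y),\qquad\mathbb E\,m_\zeta(x)\bar\zeta_y=\alpha_x^2\epsilon_y\gamma(x,y),\qquad\mathbb E\,m_\zeta(x)\bar\zeta_x=\tfrac12\epsilon_x\langle P_x\rangle .\tag{15}$$

Everything below rests on (14) and (15).

## Off-Diagonal Long-Range Order

Let $\Phi$ be a normalized eigenfunction of $\gamma$ with eigenvalue $N_0$, and let $\Psi=\sqrt{N_0}\,\Phi$ be the condensate wave function. Choose the uniform strength $\epsilon^2=s/N_0$, with $0<s\le N_0$, and put $z=\sum_x\bar\Phi_x\zeta_x$. By (15),

$$\mathbb E|z|^2\le1+s,\qquad\mathbb E\,\bar z\,m_\zeta(x)=\epsilon(N_0+r_x)\Phi_x,$$

where

$$r_x=\tfrac12\langle P_x\rangle-\alpha^2\gamma(x,x)-(1-\alpha^2)N_0 .$$

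Since $0\le b_x^\dagger b_x\le P_x$, we have $|r_x|\le\frac12(1+s)$. The Schwarz inequality and (2) then give

$$(1+s)\,\mathbb E\|Dm_\zeta\|^2\ge\epsilon^2\|D(N_0\Phi+r\Phi)\|^2\ge s\|D\Psi\|^2-12s(1+s).$$

Inserting this in (14), with $\Gamma=\Gamma_0/2+T$, we find

$$\Delta F\ \ge\ \frac s{1+s}\,J\|D\Psi\|^2-s\Big(12J+\Gamma\frac V{N_0}\Big).\tag{16}$$

ODLRO means that $N_0\ge n_0V$ for a fixed $n_0>0$. The last term of (16) is then bounded independently of the volume. When $\|D\Psi\|$ is large, the choice $s=\|D\Psi\|$ gives

$$\Delta F\ge J\|D\Psi\|^2-O(\|D\Psi\|).$$

In Ref. 3 the phase of the condensate is transported rigidly along a path. Equation (16) gives the cost of any departure from such transport, in any field.

By case (I) we mean that $|\Psi_x|^2\ge n_0$ at every site, with $n_0V\ge1$. In the setting of Ref. 3, where $|\Psi|$ is constant, this is just ODLRO. Taking $s=1$ in (16) and using (3) proves (4), with

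$$\kappa=Jn_0/2,\qquad E_0=12J+\Gamma/n_0 .$$

For a constant weight $w$, the condition $N_0\ge n_0V$ alone suffices. Case (II) is proved after we have drawn the consequences of (4).

## Meissner Effect

Let $B_p\in(-\pi,\pi]$ be the sum of $2A$ around the plaquette $p$, modulo $2\pi$. In these units the flux quantum $\Phi_0=hc/2e$ equals $2\pi$. Write $p'\sim p$ if $p'$ is one of the six unit translates of $p$, and let $\|\nabla f\|^2$ be the sum of $(f_p-f_{p'})^2$ over such pairs. Define$^{13}$

$${\cal L}(B)=\max_{|f_p|\le1}\big[\,2(f,B)-\|\nabla f\|^2\,\big].\tag{17}$$

We construct an admissible weight whose sum is at least ${\cal L}(B)/140$.

Let $f$ be a maximizer and $\mu=B+\nabla^2f$. Then $\mu_p=0$ where $|f_p|<1$, and $f_p\mu_p=|\mu_p|$ everywhere. With $g_p=\frac12\sum_{p'\sim p}(f_p-f_{p'})^2$ this gives

$$f_pB_p=|\mu_p|+g_p+\tfrac12\sum_{p'\sim p}(f_p^2-f_{p'}^2),\qquad{\cal L}(B)=\sum_p(g_p+2|\mu_p|).\tag{18}$$

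Let $x(p)$ be the corner from which both sides of $p$ point in positive directions. For any $\psi$, put $u_p=|\psi_{x(p)}|^2$ and $I=\sum_p(g_p+|\mu_p|)u_p$. We estimate $\sum_pf_pB_pu_p$ from both sides.

For $p'\sim p$ we have

$$|f_p^2-f_{p'}^2|\le2|f_p-f_{p'}|,\qquad |u_p-u_{p'}|\le(\sqrt{u_p}+\sqrt{u_{p'}})\,|(D\psi)_{x(p)x(p')}| .$$

Each bond occurs here for three pairs. So (18) and the Schwarz inequality give

$$\sum_pf_pB_pu_p=I+\tfrac12\sum_{\rm pairs}(f_p^2-f_{p'}^2)(u_p-u_{p'})\ \ge\ I-2\sqrt{3I}\,\|D\psi\| .\tag{19}$$

For the other side, introduce the current $j_{xy}={\rm Im}\,\bar\psi_x(D\psi)_{xy}$. It is antisymmetric, so $|j_{xy}|\le\min(|\psi_x|,|\psi_y|)\,|(D\psi)_{xy}|$.

Go around $p$ from $x(p)$. Multiply each successive value of $\psi$ by the product of the factors $e^{2iA}$ met so far. This gives numbers $z_0,\dots,z_4$ with $z_0=\psi_{x(p)}$ and $z_4=e^{iB_p}z_0$. The differences $d_k=z_k-z_{k-1}$ have the moduli of $D\psi$ on the four sides. Put $e_p=\sum_k|d_k|^2$, so that $\sum_pe_p=4\|D\psi\|^2$. The circulation of $j$ around $p$ is

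$$({\rm curl}\,j)_p=\sum_k{\rm Im}\,\bar z_{k-1}d_k=u_p\sin B_p+\sum_{l<k}{\rm Im}\,\bar d_ld_k .$$

The last sum is at most $\frac32e_p$ in modulus. Moreover $|B-\sin B|\le|e^{iB}-1|^2$ for $|B|\le\pi$, and $u_p|e^{iB_p}-1|^2=|\sum_kd_k|^2\le4e_p$. Hence

$$|B_pu_p-({\rm curl}\,j)_p|\le\tfrac{11}2e_p .$$

Summation by parts turns $\sum_pf_p({\rm curl}\,j)_p$ into a sum of terms $\pm(f_p-f_{p'})j_{xy}$, where $p$ and $p'$ are coplanar and share the bond $xy$. Each bond occurs twice, and one of $x(p)$, $x(p')$ is an end of it. By the Schwarz inequality this sum is at most $2\sqrt I\,\|D\psi\|$. Thus

$$\sum_pf_pB_pu_p\le2\sqrt I\,\|D\psi\|+22\|D\psi\|^2 .\tag{20}$$

Together, (19) and (20) give $I\le(2+2\sqrt3)\sqrt I\,\|D\psi\|+22\|D\psi\|^2$, whence $I\le70\|D\psi\|^2$. The weight

$$w_x=\frac1{70}\sum_{p:\,x(p)=x}(g_p+|\mu_p|)$$

is therefore admissible. By (4) and (18),

$$\Delta F\ \ge\ \frac\kappa{140}\,{\cal L}(B)-E_0 .\tag{21}$$

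For a uniform field, ${\cal L}(B)=2\sum_p|B_p|$, so the cost per site is at least *linear* in $|B|$.

For weak fields, (21) has the right order. Let $A$ be divergence free with zero mean, and so weak that $B=2\,{\rm curl}\,A$ and $|(-\nabla^2)^{-1}B|\le1$ everywhere. Then ${\cal L}(B)=4\|A\|^2$, which is London's form, and

$$\frac\kappa{35}\|A\|^2-E_0\ \le\ \Delta F\ \le\ (2J+t)\|A\|^2 .\tag{22}$$

The upper bound follows by using the Gibbs state of the real Hamiltonian $H(0)$ as a trial state.

Now apply a field $B^{\rm ex}$ and let $A$ adjust itself to minimize

$${\cal G}(A)=F(A)+\frac K2\|B-B^{\rm ex}\|^2 .$$

Here $K=\Phi_0^2/16\pi^3a$ for lattice spacing $a$. Put $\lambda^2=70K/\kappa$, and split the applied field in any way as $B^{\rm ex}=B^{(1)}+B^{(2)}$ with $|B^{(1)}_p|\le\lambda^{-2}$. The trial function $f=\lambda^2B^{(1)}$ in (17), together with (21), gives

$${\cal G}(A)-{\cal G}(0)\ge\frac K2\Big[\|B\|^2-2(B,B^{(2)})-\lambda^2\|\nabla B^{(1)}\|^2\Big]-E_0 .$$

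Hence every $A$ that obeys (4) and has ${\cal G}(A)\le{\cal G}(0)$ satisfies

$$\|B\|\ \le\ \lambda\|\nabla B^{(1)}\|+2\|B^{(2)}\|+\sqrt{2E_0/K}.\tag{23}$$

This applies in particular to the equilibrium field, always in case (II), and in case (I) if the equilibrium state is ordered. No assumption has been made on the shape of $B$.

Equation (23) is the Meissner effect. If $B^{\rm ex}$ is uniform and at most $\lambda^{-2}$, the mean square induction per site is at most $2E_0/KV$, which vanishes as $V\to\infty$. In ordinary units, the lower critical field is therefore at least $\Phi_0/2\pi(\lambda a)^2$.

Suppose instead that $B^{\rm ex}$ has such a value $B_0$ in a slab and vanishes outside, with $1\le\lambda\ll L$. Take for $B^{(1)}$ its average over a distance $\lambda$. Then

$$\|B\|^2\le{\rm const}\cdot\lambda L^2B_0^2+4E_0/K .$$

Up to the bounded term, no more field survives than would fill a layer of thickness of order $\lambda$.

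## Flux Quantization

Let $C$ be a self-avoiding closed path of $\ell_C$ bonds, contractible or not. Let $d_C$ be the distance of its flux $\sum_C2A$ from the nearest multiple of $2\pi$. The form $\sum_C|D\psi|^2$ is that of a ring, and its lowest eigenvalue is

$$4\sin^2(d_C/2\ell_C)\ge(2d_C/\pi\ell_C)^2 .$$

Given paths with no bond in common, assign the weight $(2d_C/\pi\ell_C)^2$ to each site of $C$ and add over the paths. The resulting weight is admissible, and (4) gives

$$\Delta F\ \ge\ \frac{4\kappa}{\pi^2}\sum_C\frac{d_C^2}{\ell_C}-E_0 .\tag{24}$$

Regard the periodic sample as a ring, with $B=0$ in the material and a flux $\phi$ through the hole. Let $d$ be the distance of $\phi$ from the nearest multiple of $2\pi$. There are $L^2$ parallel paths of length $L$, so

$$\Delta F\ \ge\ \frac{4\kappa}{\pi^2}\,L\,d^2-E_0 .\tag{25}$$

The weight is constant here, so case (I) requires only $N_0\ge n_0V$.

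Let $\phi$ now minimize $F+(\phi-\phi^{\rm ex})^2/2{\cal I}$, where ${\cal I}$ is the inductance. By gauge invariance,$^{14}$ $F$ has period $4\pi$ in $\phi$. Comparison with the multiple of $4\pi$ nearest to $\phi^{\rm ex}$ gives

$$d^2\le\frac{\pi^2}{4\kappa L}\Big(E_0+\frac{2\pi^2}{\cal I}\Big).$$

For ${\cal I}$ bounded below, the trapped flux is thus a multiple of $hc/2e$ up to $O(L^{-1/2})$, whatever the applied flux.

A flux tube is treated in the same way. Suppose that the field vanishes between two coaxial square cylinders of odd sides $\ell_1<\ell_2<L$, and is arbitrary elsewhere. Concentric squares in each of the $L$ layers give

$$\Delta F\ge\frac{\kappa}{2\pi^2}Ld^2\ln\frac{\ell_2}{\ell_1}-E_0,$$

where $d$ now refers to the flux in the inner cylinder.

## Removal of the ODLRO Hypothesis

It remains to prove (4) under the conditions (5). We use the last relation in (15), which involves no long-range order.

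We first show that few sites are singly occupied. Apply to $\varrho$ the channel with the three Kraus operators $P_x$, $c_{x\uparrow}(1-P_x)$ and $c_{x\downarrow}(1-P_x)$, which removes a lone electron from $x$. It replaces $P_x$ by $1$ and $q_x$ by $q_x-(1-P_x)$. It leaves the pair hopping unchanged and removes the single-electron hopping at $x$. By subadditivity of entropy in its dilation, it lowers the entropy by at most $\ln3$. Since it cannot lower the free energy,

$$U\langle1-P_x\rangle\le\sqrt{24}\,t+6W+T\ln3 .\tag{26}$$

Let $w$ be admissible. We may assume $w\neq0$, since $\Delta F\ge0$. Taking $\psi$ supported at one site in (3) shows that $w_x\le6$. Define

$$R=(0.99\,D^\dagger D+0.01\,w)^{-1},\qquad\text{so that}\quad D^\dagger D\ge R^{-1}\ge w .$$

The inverse exists, because $D\psi=0$ forces $|\psi|$ to be constant. Let $R_0$ be the same operator with $A=0$. Expansion in powers of the hopping shows that $R(x,x)\le R_0(x,x)$.

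Let $R_1$ be the inverse of the compression of $R_0^{-1}$ to functions of zero mean, extended by zero on constants. On functions of zero mean, $R_1\le(-0.99\nabla^2)^{-1}$. Therefore $R_1(x,x)\le G_L/0.99$, where

$$G_L=\frac1V\sum_{k\ne0}\frac1{\sum_j(2-2\cos k_j)} .$$

The difference $R_0-R_1$ is positive and of rank one. Consequently ${\rm Tr}\,w(R_0-R_1)\le\|w^{1/2}R_0w^{1/2}\|\le100$, and

$${\rm Tr}\,wR\le\frac{G_L}{0.99}\sum_xw_x+100 .\tag{27}$$

As $L\to\infty$, $G_L$ tends to Watson's integral,$^{15}$ $0.25273\ldots$. We take $L$ large enough that $G_L\le0.253$.

Now choose $\epsilon_x^2=sw_x$ with $s=10^{-3}$. Then $\epsilon_x^2\le0.006$ and $1-\alpha_x^2\le0.251\,\epsilon_x^2$. With $v_x=2\epsilon_x\zeta_x$,

$$\|Dm_\zeta\|^2\ge(m_\zeta,R^{-1}m_\zeta)\ge2\,{\rm Re}\,(v,m_\zeta)-(v,Rv).$$

By (15),

$$\mathbb E\,2\,{\rm Re}\,(v,m_\zeta)=2s\sum_xw_x\langle P_x\rangle,\qquad\mathbb E\,(v,Rv)\le4s\,{\rm Tr}\,wR+4s^2\,{\rm Tr}\,(wRw\gamma).$$

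Since $wRw\le w$ and $\gamma(x,x)\le1$, the last trace is at most $\sum_xw_x$. Combining this with (14) and (27),

$$\Delta F\ge sJ\sum_xw_x\Big[2\langle P_x\rangle-\frac{4G_L}{0.99}-4s-\frac{0.251\,\Gamma_0+T}J\Big]-400\,sJ .\tag{28}$$

By (26) and $U\ge J$, the bracket is at least

$$2-1.0223-0.004-0.8695-\frac{11.1\,t+15.1\,W+3.2\,T}J .$$

Under (5) this exceeds $0.104-3.2/60>0.05$. Therefore

$$\Delta F\ge \frac J{20000}\sum_xw_x-0.4J,$$

which proves case (II). Under (5), the inequalities (21)–(25) thus hold without any hypothesis on the state.

## Discussion

1. The Meissner effect and flux quantization come from the same inequality (4). They differ only in the weight, which is built from plaquettes in one case and from long paths in the other.

2. Equation (9) also bounds the linear response, for all couplings and temperatures. Add $-\eta\sum_x(b_x+b_x^\dagger)$ to (1). This on-site term is compatible with $\theta$, so (9) still holds, with $F$ replaced by the new free energy $F_\eta$. At $A=0$ the amplitude $\langle b_x\rangle=m_0$ is uniform, because translations preserve the Hamiltonian up to signs of the $c_{x\sigma}$. In the potential $sA$, the Gibbs state has $Dm=s(2im_0A+\nabla\chi)+O(s^2)$ for some $\chi$. A divergence-free $A$ is orthogonal to $\nabla\chi$, so

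   $$F_\eta(sA)-F_\eta(0)\ge4J|m_0|^2s^2\|A\|^2+O(s^3).$$

   The transverse response is thus bounded below by the condensate density at every wave vector. ODLRO at zero field keeps $m_0$ away from zero as $L\to\infty$ and then $\eta\to0$.$^{16}$

3. The proof uses half filling, nearest-neighbour pair hopping and, when $t\ne0$, the signs $\tau_{xy}$. It does not cover general continuum Hamiltonians. The vector potential is classical, and the numerical constants are far from optimal. As in Ref. 3, flux quantization is a necessary condition on the trapped flux. For $t=0$ all multiples of $hc/2e$ have exactly the same $F$. For $t\ne0$ we have not shown that the odd multiples occur.

## Footnotes

$^1$ O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956); C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

$^2$ G. L. Sewell, J. Stat. Phys. **61**, 415 (1990).

$^3$ H. T. Nieh, G. Su and B.-H. Zhao, Phys. Rev. B **51**, 3760 (1995).

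$^4$ C. Au and B.-H. Zhao, Phys. Lett. A **209**, 235 (1995); M. A. Rampp and J. Schmalian, arXiv:2202.01791. A lattice version for uniform fields is in arXiv:cond-mat/9603141.

$^5$ G. L. Sewell, J. Math. Phys. **38**, 2053 (1997).

$^6$ J.-B. Bru and W. de Siqueira Pedra, arXiv:1610.02993.

$^7$ J. Herzog-Arbeitman, E. Khalaf and Z. Han, arXiv:2608.27446. Bootstrap lower bounds for these models are in arXiv:2506.18969.

$^8$ T. Koma, arXiv:2201.13135.

$^9$ A. Mishra and A. Senthilkumar, arXiv:2612.23527.

$^{10}$ For $A=0$ this is Gaussian domination: J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); and Ref. 8 for these fermions. For $h=0$ it is the flux-phase inequality of E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); see also N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996). The reflection method is theirs. The step taken here is to keep $A$ and $h$ together, with $h$ not restricted to gradients.

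$^{11}$ The measurement does the work that the Falk–Bruch inequality does for Dyson, Lieb and Simon. The left side of (13) is Groenewold's information gain, Int. J. Theor. Phys. **4**, 327 (1971). Local measurements along random axes are also used, in a different argument, in Ref. 9.

$^{12}$ The pair terms are $-J(b_x^\dagger\Sigma+\Sigma^\dagger b_x)$, where $\Sigma$ is the lowering operator of a pseudospin at most $3$. The square of the bracket is $b_x^\dagger b_x\Sigma\Sigma^\dagger+b_xb_x^\dagger\Sigma^\dagger\Sigma\le12$. This is the cluster bound of P. W. Anderson, Phys. Rev. **83**, 1260 (1951). For each spin, the single-electron terms form a one-body operator with nonzero eigenvalues $\pm\sqrt6\,t$.

$^{13}$ This is a lattice form of the obstacle problem for the vortex density in Ginzburg–Landau theory; see E. Sandier and S. Serfaty, Ann. Sci. École Norm. Sup. **33**, 561 (2000). Inequalities of the type (3) are magnetic Hardy inequalities. The ring estimate leading to (24) follows A. Laptev and T. Weidl, Oper. Theory Adv. Appl. **108**, 299 (1999).

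$^{14}$ N. Byers and C. N. Yang, Phys. Rev. Lett. **7**, 46 (1961).

$^{15}$ G. N. Watson, Quart. J. Math. **10**, 266 (1939).

$^{16}$ T. Koma and H. Tasaki, Commun. Math. Phys. **158**, 191 (1993), prove that the spontaneous order parameter is at least the root-mean-square order parameter per site of the symmetric Gibbs state. This result is used only in Remark 2.
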